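# Menger's theorem for countable graphs is equivalent to ATR₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Menger's theorem for countable graphs, directed or undirected, is equivalent to ATR₀ over RCA₀. This closes the gap left by Shafer and Towsner. As a computational problem, the theorem is arithmetically Weihrauch equivalent to two-sided arithmetical transfinite recursion. Both results follow from a theorem on simultaneous augmentation of matchings, which also proves Joó's conjecture on vertex-disjoint $T$-paths for countable graphs. The same method shows that Steffens' maximal matching theorem is equivalent to $\Pi^1_1$-CA₀.

## 1. Introduction

Valenti [17] determined the computational strength of finding Eulerian paths in countable graphs. His upper bounds rest on an arithmetical test for whether a finite partial solution extends to a full one. We consider the corresponding question for the central theorem on paths in infinite graphs, where no such test is available.

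An *$A$–$B$ path* is a finite path that meets $A$ exactly in its first vertex and $B$ exactly in its last. "Disjoint" always means vertex-disjoint.

**Menger's theorem.** *For any sets $A,B$ of vertices in a graph or digraph, there are a family $\mathcal P$ of disjoint $A$–$B$ paths and a set $S$, consisting of exactly one vertex from each path of $\mathcal P$, that meets every $A$–$B$ path.*

This form was conjectured by Erdős. Aharoni [1] proved the countable case, and Aharoni and Berger [3] the general case.

### Previous results

The bipartite case is König's duality theorem. For countable graphs it implies ATR₀ (Aharoni, Magidor and Shore [4]) and is provable in ATR₀ (Simpson [12]). Goh [8] showed that it is arithmetically Weihrauch equivalent to the following problem $\mathsf{ATR}_2$: given a linear order $L$ and a set $X$, find either an infinite descending sequence in $L$ or a jump hierarchy on $L$ starting with $X$.

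Shafer [11] proved the countable Menger theorem in $\Pi^1_1$-CA₀, leaving its exact strength open. The best previous upper bound is Towsner's system TLPP₀ [16], whose proof-theoretic strength exceeds the Howard–Bachmann ordinal; see also [15]. Towsner asked whether Menger's theorem implies TLPP₀ over ATR₀.

Flood, Jura, Levin and Markkanen [6] studied two theorems of Steffens [14] on countable graphs.

- **MM.** Every graph has a matching whose set of covered vertices is maximal under inclusion.
- **PM.** If, for every matching, every exposed vertex starts a finite or infinite augmenting path, then the graph has a perfect matching.

Their upper bound for both is $\Pi^1_2\text{-CA}_0^+$. They showed that MM implies $\Pi^1_1$-CA₀ over RCA₀, and that PM implies ATR₀ over $\Pi^1_1$-TI₀.

### New results

A *$T$-path* joins two distinct vertices of $T$ and has no other vertex in $T$. A family of disjoint paths of a given kind is *strongly maximal* if no finite subfamily can be replaced by a larger one while keeping the paths disjoint. For countable graphs this agrees with the usual definition.

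**Theorem 1.** *Over RCA₀, each of the following statements about countable graphs is equivalent to ATR₀.*

- **(a)** *For every matching $M$ there is a family of disjoint finite $M$-augmenting paths such that augmenting along all of them gives a matching with no finite augmenting path.*
- **(b)** *Menger's theorem for digraphs.*
- **(c)** *Menger's theorem for undirected graphs.*
- **(d)** *For every $G$ and $T\subseteq V(G)$ there are a strongly maximal family $\mathcal P$ of disjoint $T$-paths and a set $S$ with the following properties. Each vertex of $S$ lies on a path of $\mathcal P$, and no two lie on the same path. In each component $C$ of $G-S$, all but at most one vertex of $T\cap C$ lie on paths of $\mathcal P$ contained in $C$.*
- **(e)** *Every graph has a matching with no finite augmenting path.*

In particular, Towsner's question has a negative answer.

As a theorem of ZFC, (e) is known [14, 2]. Statements (a) and (d) appear to be new even in ZFC. Statement (d) is the countable case of the infinite form of Gallai's theorem conjectured by Joó [9, Conjecture 5.9].

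**Theorem 2.** *As computational problems, (a)–(e) are all arithmetically Weihrauch equivalent to $\mathsf{ATR}_2$.*

**Theorem 3.** *MM is equivalent to $\Pi^1_1$-CA₀ over RCA₀. PM is equivalent to ATR₀ over $\Pi^1_1$-TI₀.*

### Method

The classical proof of Menger's theorem repeatedly chooses a maximal wave, which is an impredicative step. We use no maximal waves. Instead we build partial solutions that are *safe*, meaning that committing to them does not deprive any vertex of an augmenting path. As in Simpson's proof [12], this is tested only against sets in a countable model.

The main step is Proposition 4.1. It shows that if no safe extension handles a given vertex, then one can construct, arithmetically in the model, an extension that is safe outright. A reflection argument puts this extension inside the model.

Waves and the idea behind Lemma 3.4 come from [14, 1, 3]. Lemma 3.3 is Edmonds' Hungarian tree argument [5]. The construction in Section 4 draws on the tree of deletable vertices in [3] and the least-element priority rule in [10].

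## 2. Preliminaries

Our reference for reverse mathematics is [13]. Sections 2–5 are carried out in ACA₀, and "arithmetical in" always refers to a fixed formula.

A *jump ideal* is a nonempty class of sets closed under join, Turing reducibility and Turing jump. It is *coded* if it consists of the columns of a single set. Quantifiers over a coded ideal are number quantifiers. Thus ACA₀ permits recursions that choose members of a coded ideal by their least indices, and induction on properties that quantify over the ideal.

Graphs are simple, with vertices in $\mathbb N$. For a matching $I$, let $V(I)$ be the set of vertices it covers. The other vertices are *$I$-exposed*. Until Section 7, an *$I$-augmenting path* is a finite alternating path between two distinct exposed vertices. We use four elementary facts about matchings $I,N$.

**(A1)** If $I\triangle N$ is finite, $s$ is $I$-exposed and $N$ covers $V(I)+s$, then the component of $s$ in $I\triangle N$ is an $I$-augmenting path.

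**(A2)** If $I\triangle N$ is finite and $|N\setminus I|>|I\setminus N|$, then some component of $I\triangle N$ is an $I$-augmenting path.

**(A3) Cutting.** If $N\subseteq I$, then cutting an $I$-augmenting path at its $N$-exposed vertices divides it into $N$-augmenting paths.

**(A4) Splicing.** Let $P$ be an augmenting path. Let $W$ be an alternating path that starts at an exposed vertex $s\notin P$ and first meets $P$ at $x$. Follow $W$ to $x$ and, if $x$ is covered, continue along $P$ in the direction of the matching edge at $x$. The result is an augmenting path from $s$.

For (A4), note that the partner of a covered $x$ lies on $P$, so $W$ reaches $x$ by a non-matching edge.

## 3. Pieces, waves and safety

Every graph $H$ now carries a distinguished matching $M$, and induced subgraphs carry its restriction. A *terminal* is a vertex not covered by the distinguished matching. Deleting vertices can therefore create terminals.

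For a matching $B$, a *$B$-component* is a component of $(V(H),B\cup M)$. Call $B$ *tame* if all $B$-components are finite. Tameness is preserved by taking subsets and by finite changes. A matching of $H-D$ is tame in $H-D$ if and only if it is tame in $H$.

A *piece* of $H$ is a pair $(D,B)$, where $B$ is a matching of $H[D]$, such that every $B$-component meeting $D$ is finite and has at most one vertex outside $D$. Such a component is *closed* if it is contained in $D$, and *open* otherwise.

An open component is a path with one end outside $D$, called its *exit*. The edge at the exit belongs to $M$, so the exit is a terminal of $H-D$. A piece *settles* the vertices of its closed components.

If $(D',B')$ is a piece of $H-D$, the *sum* of the two pieces is $(D\cup D',B\cup B')$.

**Lemma 3.1.** *Let $(D,B)$ be a piece of $H$. If $I$ is a tame matching of $H-D$, then $B\cup I$ is tame. The sum of $(D,B)$ and a piece of $H-D$ is a piece of $H$, and it settles every vertex settled by either summand.*

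*Proof.* A $(B\cup I)$-component is either a closed $B$-component, or an $I$-component of $H-D$ with at most two open $B$-components attached at their exits. This proves tameness.

For a sum, apply this description with $I=B'$. Attaching adds only vertices of $D$. A $B'$-component of $H-D$ that misses $D'$ is a single vertex or an $M$-edge, and nothing is attached to an $M$-edge. The remaining assertions follow. ∎

Fix a jump ideal $\mathfrak C$ containing $H$ and $M$. Let $(D,B)\in\mathfrak C$ be a piece and $F\subseteq D$ a finite set. The piece is *$F$-safe in $\mathfrak C$* if the following holds for every tame matching $I\in\mathfrak C$ of $H-D$ and every vertex $s\notin F$:

> If $s$ starts a $(B\cup I)$-augmenting path in $H$, then $s\notin D$ and $s$ starts an $I$-augmenting path in $H-D$.

*Safe* means $\emptyset$-safe. A vertex $u$ is *deletable* if $(\{u\},\emptyset)$ is $\{u\}$-safe. We omit $\mathfrak C$ when it is clear.

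A *wave* is a pair $(D,B)$, where $B$ is a tame matching of $H[D]$, such that no $B$-augmenting path in $H$ meets $D$. It is *full* if $D=V(B)$. Every wave is a piece, since a $B$-component meeting $D$ with two vertices outside $D$ would be a $B$-augmenting path.

**Lemma 3.2.**

1. *If $(D,B)$ is a wave and $I$ is any matching of $H-D$, then no $(B\cup I)$-augmenting path meets $D$. In particular, waves in $\mathfrak C$ are safe.*
2. *The sum of an $F$-safe piece $(D,B)$ of $H$ and an $F'$-safe piece $(D',B')$ of $H-D$ is $(F\cup F')$-safe.*
3. *Let $(D,B)$ be $F$-safe, and let $P$ be a finite $B$-augmenting path with ends $u,v$, all of whose vertices are settled. Then $(D,B\triangle P)$ is an $(F\setminus\{u,v\})$-safe piece that settles the same vertices.*

*Proof.* (1) A vertex of $D$ on such a path would, by (A3), lie on a $B$-augmenting path.

(2) Let $I\in\mathfrak C$ be a tame matching of $H-D-D'$. By Lemma 3.1, $B'\cup I$ is tame. Apply the safety of the first piece to $B'\cup I$, and then the safety of the second to $I$.

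(3) The change takes place within a finite union of closed components, so we obtain a piece settling the same vertices. Suppose $s$ starts a $((B\triangle P)\cup I)$-augmenting path. Then $s\ne u,v$, and augmenting gives a finite modification of $B\cup I$ that covers $V(B\cup I)+s$. By (A1), $s$ starts a $(B\cup I)$-augmenting path. Now use the safety of $(D,B)$. ∎

**Lemma 3.3.** *Let $I$ be a tame matching, and $s$ an exposed vertex that starts no $I$-augmenting path. Let $R$ be the set of vertices on finite $I$-alternating paths from $s$, and let $J$ be the set of $I$-edges inside $R$. Then $(R,J)$ is a wave and $V(J)=R-s$. If $s$ is a terminal, this wave settles $s$.*

*Proof.* An alternating path from $s$ ending with a non-matching edge ends at a covered vertex, and can be extended by that vertex's matching edge. Hence $V(J)=R-s$. By induction on length, the $J$-alternating paths from $s$ are exactly the $I$-alternating paths from $s$. So no $J$-augmenting path contains $s$.

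If a $J$-augmenting path met $R$, splicing would produce one from $s$. Thus $(R,J)$ is a wave. If $s$ is a terminal, its $J$-component is $\{s\}$. ∎

**Lemma 3.4.** *If $u$ is not deletable in $\mathfrak C$, then $\mathfrak C$ contains a full wave $(D,B)$ with $u\in D$. If $u$ is a terminal, this wave settles $u$.*

*Proof.* There are a tame matching $I\in\mathfrak C$ of $H-u$ and a vertex $s\ne u$ that starts an $I$-augmenting path $P$ in $H$, but none in $H-u$. Since $u$ is exposed, $P$ ends at $u$.

Apply Lemma 3.3 in $H-u$ to obtain a wave $(R,J)$ of $H-u$. Then $P-u$ lies in $R$. Put
$$D=R+u,\qquad B=J\triangle P.$$
The matching $B$ is tame, belongs to $\mathfrak C$, and has $V(B)=D$.

Consider any matching $N$ of $H-u$ with $J\triangle N$ finite. It has two properties.

(i) *$N$ does not cover $R$.* This follows from (A1).

(ii) *If $N$ covers all of $R$ except one vertex $r$, then no edge of $N$ has exactly one end in $R$.* Suppose an $N$-edge joins $R$ to $t\notin R$. The component of $t$ in $J\triangle N$ meets $R$, so it is not $J$-augmenting. It therefore ends with a $J$-edge at an $N$-exposed vertex, which must be $r$. In particular $r\neq s$, so $N$ covers $s$. The component of $s$ is then a different path, and for the same reason it also ends at $r$. This is impossible.

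Now suppose a $B$-augmenting path $P'$ meets $D$. Then $B\triangle P'$ covers $D$ and contains the first edge $e$ of $P'$, which has exactly one end in $D$. Remove the edge at $u$ from $B\triangle P'$. If that edge is $e$, the result contradicts (i). Otherwise it contradicts (i) or (ii). So $(D,B)$ is a wave.

Finally, suppose that $u$ is a terminal and its $B$-component is open. This component is an alternating path $Q$ from $u$ to an exit. Then $B\triangle Q$ is a matching of $H-u$ covering $R$, contrary to (i). ∎

## 4. Settling one terminal

**Proposition 4.1.** *Let $\mathfrak N$ be a coded jump ideal containing $H$ and $M$, and let $a$ be a terminal of $H$. At least one of the following holds.*

1. *Some piece in $\mathfrak N$ settles $a$ and is safe in $\mathfrak N$.*
2. *Some wave, arithmetical in the code of $\mathfrak N$, settles $a$.*

*Proof.* Safety and deletability refer to $\mathfrak N$. Assume that (1) fails. By Lemmas 3.4 and 3.2(1), $a$ is deletable. We construct a tame matching for which $a$ is exposed and starts no augmenting path. Lemma 3.3 then gives (2).

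**The construction.** We build an increasing sequence of $\{a\}$-safe pieces $(D_n,B_n)\in\mathfrak N$ with
$$a\notin V(B_n),\qquad D_n=V(B_n)+a,$$
starting from $(\{a\},\emptyset)$.

Write $H_n=H-D_n$, and let $C_n$ be the set of settled vertices. Note that $a\in C_n$. For $y\notin D_n$, let $Q_n(y)$ be the open component with exit $y$ if there is one, and the one-vertex path $y$ otherwise.

The set $C_n$ and the paths $Q_n(y)$ partition $V(H)$. Each $Q_n(y)$ is a $B_n$-alternating path of even length. If it is nontrivial, its end other than $y$ is a $B_n$-covered terminal of $H$.

Call $y\notin D_n$ *accessible at stage $n$* if some $B_n$-augmenting path from $a$ to $y$ lies within $C_n\cup Q_n(y)$. If no vertex is accessible, leave the piece unchanged. Otherwise select an accessible $y$ for which the least vertex of $Q_n(y)$ is as small as possible.

*Case 1: $y$ is not deletable in $H_n$.* Add the full wave of $H_n$ given by Lemma 3.4.

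*Case 2: $y$ is deletable in $H_n$, it has an $M$-partner $y'$ in $H_n$, and $y'$ is deletable in $H_n-y$.* Add $y,y'$ to $D_n$ and the edge $yy'$ to $B_n$.

In both cases the new piece is $\{a\}$-safe by Lemma 3.2. In Case 2 we apply part (2) twice, and then part (3) to the path $yy'$.

One of these cases must occur. Otherwise $y$ is deletable, and either $y$ is a terminal of $H_n$, or its partner $y'$ is a non-deletable terminal of $H_n-y$. Add the piece $(\{y\},\emptyset)$, followed in the second situation by a wave of $H_n-y$ that settles $y'$. This gives an $\{a,y\}$-safe piece settling all of $C_n\cup Q_n(y)$. Augment along a path witnessing that $y$ is accessible. By Lemma 3.2(3) we get a safe piece settling $a$, contrary to our assumption.

**Claim 1.** *For each vertex $x$, there are only finitely many $n$ such that $x\in Q_n(y)$ for some $y$ accessible at stage $n$.*

Consider the selected path $Q_n(y)$. If it is trivial, its vertex enters $D_{n+1}$. If it is nontrivial, then $y$ is a terminal of $H_n$, so Case 1 occurs and the whole path is settled. Hence each vertex lies on a selected path at most twice. At any stage as in the claim, the selected path contains a vertex $\le x$. This proves Claim 1.

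Accessibility allows a path to meet only one open component. The next claim shows that nothing is lost by this restriction.

**Claim 2.** *Let $Y$ be a finite set of vertices outside $D_n$, none accessible at stage $n$. Let $K$ be the graph on*
$$C_n\cup\bigcup_{y\in Y}Q_n(y)$$
*formed by those edges of $H$ that have at least one end in $D_n$. Then $K$ contains no $B_n$-augmenting path.*

The *cost* of a path is the number of its edges that lie on none of the paths $Q_n(y)$. We first observe:

> (∗) Let $K'\subseteq K$ contain all the paths $Q_n(y)$, $y\in Y$. An augmenting path $P$ of least cost in $K'$ meets $Q_n(y)$ only if $y$ is an end of $P$.

Indeed, suppose that $P$ meets $Q_n(y)$ and $y$ is not an end of $P$. Splice $Q_n(y)$, starting from $y$, with $P$. No cost is added. The discarded part of $P$ runs from $Q_n(y)$ to an exposed vertex outside $Q_n(y)$, so it has positive cost. This contradicts minimality and proves (∗).

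Suppose now that the claim fails, and let $P_0$ be an augmenting path of least cost in $K$. If $a$ were an end of $P_0$, then by (∗) its other end would be accessible. So both ends lie in $Y$, and $P_0$ avoids $D_0=\{a\}$.

By the definition of $K$, the path $P_0$ meets $D_n$. Let $m<n$ be least such that it meets $D_{m+1}$. Then $P_0$ is a $(B_n\setminus B_m)$-augmenting path in $H_m$. By Lemma 3.2(1), stage $m$ did not add a wave. So it added an $M$-edge $zz'$ by Case 2, where $z$ was the selected vertex, and $P_0$ contains this edge.

Let $W$ be a path witnessing that $z$ was accessible at stage $m$. It is $B_n$-alternating and lies in $C_m+z\subseteq C_n$. Splice $W$ with $P_0$ at their first meeting point $x\in C_n$. This gives an augmenting path $P_1$ from $a$.

Let $K'$ be the union of $P_1$ and the paths $Q_n(y)$, $y\in Y$. Let $P_2$ be an augmenting path of least cost in $K'$. By (∗) and inaccessibility, $a$ is not an end of $P_2$.

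The vertices of $P_1$ from $a$ to $x$ lie in $C_n$, so their only edges in $K'$ are their edges in $P_1$. If $P_2$ contained one of these vertices, it would have to continue back to $a$. Hence $P_2$ avoids them all.

Every edge contributing to the cost of $P_2$ is therefore an edge of $P_0$ not incident with $x$. The edges of $P_0$ at $x$ do contribute to the cost of $P_0$. So $P_2$ is cheaper than $P_0$, a contradiction. This proves Claim 2.

**The limit.** Put $D=\bigcup_nD_n$ and $B=\bigcup_nB_n$. Closed components never change. So an infinite $B$-component contains an open $B_n$-component for some $n$, and hence contains a covered terminal. It is therefore a ray starting at that terminal, and all its vertices lie in $V(B)$.

Obtain $I$ from $B$ by replacing, on each such ray, the $B$-edges by the $M$-edges. Then $I$ is a tame matching, $V(I)\subseteq D$, and $a$ is exposed. The matching $I$ is arithmetical in the code of $\mathfrak N$.

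Suppose that $P$ is an $I$-augmenting path from $a$. All its vertices, except possibly the last, lie in $D$. By Claim 1 we can choose $n$ so that $V(P)\cap D\subseteq D_n$ and no vertex of the finite set
$$Y=\{y\notin D_n: Q_n(y)\text{ meets }P\}$$
is accessible at stage $n$. The graph $K$ of Claim 2 contains $P$.

Let $B'$ be the restriction of $B_n$ to $K$. Obtain $B''$ from $B'$ by switching along those $Q_n(y)$, $y\in Y$, that lie in infinite $B$-components. These are finitely many paths of even length, so equally many edges are added and removed.

At every vertex of $P$, the matchings $B''$ and $I$ have the same edge or both have none. Indeed, on finite $B$-components both agree there with $B$, and on infinite ones both agree there with $M$. So $P$ is $B''$-augmenting. Applying (A2) to $B'$ and $B''\triangle P$ gives a $B_n$-augmenting path in $K$. This contradicts Claim 2. ∎

## 5. Reflection and simultaneous augmentation

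A *jump hierarchy* on a linear order $L$ with first element $0$, starting with $X$, is a sequence $W=(W_b)_{b\in L}$ with $W_0=X$ and $W_b=(\bigoplus_{c<b}W_c)'$ for $b\neq0$. ATR₀ proves that every such $L$ has an infinite descending sequence or carries a jump hierarchy starting with $X$.

Fix an arithmetical formula $\theta(U,Y,Z)$. Call a coded jump ideal $\mathfrak M$ *reflecting* if, whenever $U\in\mathfrak M$ and
$$\forall Y\in\mathfrak M\ \exists Z\in\mathfrak M\ \theta(U,Y,Z),$$
the same statement holds for some jump ideal $\mathfrak N\ni U$ that has a code in $\mathfrak M$.

The existence of such ideals in ATR₀ is essentially known [13, §§VIII.4–VIII.5]. We prove the uniform version needed for Theorem 2. The use of the recursion theorem follows Goh [8].

**Lemma 5.1.** *There is a computable map $X\mapsto L_X$ into linear orders with the following property. From $X$ and either an infinite descending sequence in $L_X$ or a jump hierarchy on $L_X$ starting with $X$, one obtains, uniformly arithmetically, a reflecting ideal containing $X$.*

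*Proof.* Call a jump hierarchy *special* if it computes no infinite descending sequence in its order. This is an arithmetical property.

By the Kleene normal form theorem there are trees $T_e^X$, uniformly computable in $e$ and $X$, whose paths code the special hierarchies on $\Phi_e^X$ starting with $X$, together with Skolem functions. A path computes such a hierarchy, and such a hierarchy arithmetically yields a path. By the recursion theorem, fix $e$ such that for all $X$,
$$L_X:=\Phi_e^X=1+\mathrm{KB}(T_e^X),$$
where KB is the Kleene–Brouwer order.

A descending sequence in $L_X$ arithmetically yields a path, and hence a special hierarchy. A hierarchy on $L_X$ either computes a descending sequence, or is special and so yields a path and then a descending sequence. In all cases we obtain both a special hierarchy $W$ and a descending sequence $f$. Since $W$ is special:

> (†) Every nonempty $W$-computable subset of $L_X$ has a least element.

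Put
$$J=\{b:\forall n\ b<f(n)\},\qquad \mathfrak M=\{Y:\exists b\in J\ Y\le_T W_b\}.$$
The set $J$ contains $0$. By (†), each $b\in J$ has a successor, and this successor lies in $J$. So $\mathfrak M$ is a jump ideal containing $X$, with a code arithmetical in $W$ and $f$.

Suppose that $U\in\mathfrak M$ and $\forall Y\in\mathfrak M\,\exists Z\in\mathfrak M\,\theta(U,Y,Z)$. Put $d=f(k)$, where $k$ is a sufficiently large number depending only on $\theta$. Let $\sigma(b,c)$ be the relation
$$b<c<d\quad\text{and}\quad\forall Y\le_TW_b\ \exists Z\le_TW_c\ \theta(U,Y,Z).$$
The sets to which we now apply (†) are arithmetical in $W_d$, with complexity bounded in terms of $\theta$. They are $W$-computable because $W$ computes the $k$th jump of $W_d$.

For $b\in J$ we have $\sigma(b,f(n))$ for all $n>k$. By (†) there is a least $c$ with $\sigma(b,c)$. Call it $g(b)$; it lies in $J$.

Choose $b_0\in J$ with $U\le_TW_{b_0}$, and put $b_{i+1}=g(b_i)$. By (†), this increasing sequence has a least upper bound $c$. Every $f(n)$ is an upper bound, so $c\in J$. Then
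$$\mathfrak N=\{Y:\exists i\ Y\le_TW_{b_i}\}=\{Y:\exists b<c\ Y\le_TW_b\}$$
is a jump ideal containing $U$ in which $\forall Y\exists Z\,\theta$ holds. It has a code arithmetical in $W_c$, and so a code in $\mathfrak M$. ∎

We use the following formula $\theta(U,Y,Z)$:

> If $U$ codes $(H,M,a)$ and $Y$ codes a piece $(D,B)$ settling $a$, then $Z$ is a tame matching of $H-D$ for which the condition in the definition of "safe" fails at some vertex.

**Proposition 5.2.** *Let $\mathfrak M$ be a reflecting ideal containing a graph $G$ and a matching $M$. Then a family as in Theorem 1(a) exists, uniformly arithmetically in $G$, $M$ and the code of $\mathfrak M$.*

*Proof.* First let $H\in\mathfrak M$ be an induced subgraph of $G$, and $a$ a terminal of $H$. We claim that some piece of $H$ in $\mathfrak M$ settles $a$ and is safe in $\mathfrak M$.

If not, reflection gives a jump ideal $\mathfrak N$, coded in $\mathfrak M$, for which alternative (1) of Proposition 4.1 fails. Alternative (2) then gives a wave in $\mathfrak M$ that settles $a$. Waves are safe, a contradiction.

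Now list the vertices of $G$ as $v_0,v_1,\dots$, each infinitely often. Starting with the empty piece, define pieces $(D_n,B_n)$ of $G$ that are safe in $\mathfrak M$.

- If $v_n$ is a terminal of $G-D_n$, add a safe piece of $G-D_n$ that settles it.
- If $v_n\in D_n$ lies in an open component, add a safe piece of $G-D_n$ that settles the exit.
- Otherwise do nothing.

The sums are safe by Lemma 3.2(2). Every vertex of $D=\bigcup_nD_n$ is eventually settled, and every terminal of $G$ lies in $D$. Hence $M$ restricts to a perfect matching $M'$ of $G-D$, and
$$I=M'\cup\bigcup_nB_n$$
is tame.

An $I$-exposed vertex $s$ lies in some $D_n$. If it started an $I$-augmenting path, then by (A3) it would start a $B_n$-augmenting path. This contradicts the safety of $(D_n,B_n)$, applied to the empty matching. So $I$ has no augmenting path.

All components of $I\triangle M$ are finite. None has more $M$-edges than $I$-edges, since it would be $I$-augmenting. Let $\mathcal A$ consist of those with more $I$-edges than $M$-edges; these are disjoint $M$-augmenting paths. Call the other components *balanced*.

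Suppose $M\triangle\bigcup\mathcal A$ has an augmenting path $P$. Switch $I$ along the finitely many balanced components that meet $P$, and then augment along $P$. This finite modification of $I$ gains one edge, so by (A2) there is an $I$-augmenting path, a contradiction. Thus $\mathcal A$ is as required. ∎

## 6. Proofs of Theorems 1 and 2

Lemma 5.1 and Proposition 5.2 show that ATR₀ proves (a), and that (a) is arithmetically Weihrauch reducible to $\mathsf{ATR}_2$. By (A2), the family in (a) is strongly maximal among families of disjoint $M$-augmenting paths. We derive (b) and (d) by uniformly arithmetical constructions, each using (a) once.

**Menger's theorem.** Each vertex of $A\cap B$ is a trivial path and goes into $S$, so we may delete these vertices. We may also delete loops and all arcs entering $A$ or leaving $B$.

Form a bipartite graph with vertices $v^+$ for $v\notin B$ and $v^-$ for $v\notin A$. Its edges are $u^+v^-$ for each arc $uv$, together with
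$$M=\{v^-v^+:v\notin A\cup B\}.$$
The $M$-augmenting paths correspond bijectively to the $A$–$B$ paths, and disjointness is preserved in both directions. So (a) gives a strongly maximal family $\mathcal P$ of disjoint $A$–$B$ paths.

Exhaust the vertex set by finite sets $V_0\subseteq V_1\subseteq\cdots$, each of which contains every path of $\mathcal P$ that it meets. The paths of $\mathcal P$ inside $V_n$ form a family of maximum size in the subgraph induced on $V_n$. By the finite Menger theorem, some set $S_n$, consisting of one vertex from each of these paths, meets all $A$–$B$ paths inside $V_n$.

For $m\le n$, the set $S_n\cap V_m$ has the same property for $V_m$. König's lemma gives a set $S$ such that every $S\cap V_n$ has this property. This proves (b). Replacing each edge by two opposite arcs gives (c).

**$T$-paths.** Replace each $v\notin T$ by two copies joined by an edge, and let $M$ consist of these edges. Keep one copy of each vertex of $T$. Join all copies of adjacent vertices.

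Every $M$-augmenting path projects to a $T$-path, and every $T$-path arises in this way. Two augmenting paths are disjoint exactly when their projections are. So (a) gives a strongly maximal family $\mathcal P$ of disjoint $T$-paths.

Choose $V_n$ as before. Gallai's theorem [7] states that in a finite graph $G$ the maximum number of disjoint $T$-paths is
$$\min_S\Big(|S|+\sum_C\big\lfloor |T\cap C|/2\big\rfloor\Big),$$
where $C$ ranges over the components of $G-S$. In a disjoint family, at most $|S|$ paths meet $S$, and at most $\lfloor|T\cap C|/2\rfloor$ lie in $C$. For a maximum family and a minimizing $S$, all these bounds are attained. Hence a minimizing set $S_n$ for $G[V_n]$ satisfies the conditions of (d) in $G[V_n]$.

The condition on components can be restated as follows: no path in $G-S$ joins two distinct vertices of $T$, neither of which lies on a member of $\mathcal P$ avoiding $S$. So all the conditions pass from $V_n$ to $V_m$ for $m\le n$, and any failure in $G$ is witnessed in some $V_n$. König's lemma gives (d). Taking $T=V(G)$ gives (e).

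**Lower bounds.** Statement (c), applied to the two sides of a bipartite graph, is König's duality theorem. So (b) and (c) imply ATR₀ over RCA₀ by [4].

Both (a), with $M=\emptyset$, and (d) imply (e). Statement (e) implies ACA₀, by the following argument from [6]. Given an injection $h$, take disjoint edges $x_ny_n$, and for each $m$ attach new pendant vertices to $x_{h(m)}$ and $y_{h(m)}$. A matching without augmenting paths contains $x_ny_n$ if and only if $n$ is not in the range of $h$.

In a bipartite graph, a matching as in (e) is a strongly maximal family of paths between the two sides, by (A2). Within ACA₀, the compactness argument above turns it into a solution of König's duality theorem. So (e) implies ATR₀. This proves Theorem 1.

The upper-bound constructions give arithmetical Weihrauch reductions of (a)–(e) to $\mathsf{ATR}_2$. The lower-bound constructions reduce König's duality theorem arithmetically to each of (a)–(e). Goh's equivalence [8] completes the proof of Theorem 2. ∎

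## 7. Steffens' theorems

In this section $M=\emptyset$. Every matching is then tame, and every pair $(D,B)$ with $B$ a matching of $H[D]$ is a piece settling all of $D$. An *augmenting path* may now also be an alternating ray starting at an exposed vertex.

With this convention (A3) and (A4) remain true, and (A1) holds without the finiteness assumption. Section 3 does not use (A2), and its proofs remain valid after dropping the requirement that symmetric differences be finite. In the definition of safety, the matching $I$ ranges over $\mathfrak C$, but augmenting paths are unrestricted. Being a wave is now a $\Pi^1_1$ property.

We work in $\mathrm{ATR}_0+\Sigma^1_1\text{-DC}_0$. This theory follows from $\Pi^1_1$-CA₀, and $\Sigma^1_1$-DC₀ is equivalent to $\Pi^1_1$-TI₀ [13, §VIII.5].

Let $\mathrm{HYP}(X)$ be the jump ideal of sets hyperarithmetical in $X$. We use the following standard facts [13, §VIII.3]. Its members are exactly the $\Delta^1_1(X)$ sets. They have a $\Pi^1_1(X)$ class of numerical indices, and membership in an indexed set is uniformly $\Delta^1_1(X)$. We also need Kreisel's choice principle, in the following form.

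**Lemma 7.1.** *Let $\mathcal W$ be a $\Pi^1_1$ class and $\rho$ an arithmetical relation, with parameters in $\mathrm{HYP}(X)$. Suppose that every $Y\in\mathcal W\cap\mathrm{HYP}(X)$ has some $Z\in\mathcal W\cap\mathrm{HYP}(X)$ with $\rho(Y,Z)$. Then every $Y_0\in\mathcal W\cap\mathrm{HYP}(X)$ begins a sequence $(Y_n)\in\mathrm{HYP}(X)$ of members of $\mathcal W$ with $\rho(Y_n,Y_{n+1})$ for all $n$.*

*Proof.* The relation "$i,j$ index members $Y,Z$ of $\mathcal W$ with $\rho(Y,Z)$" is $\Pi^1_1(X)$. Uniformize it by a partial function with $\Pi^1_1(X)$ graph. This is uniformization for numbers, which ATR₀ proves by comparing well-orderings. By $\Pi^1_1$ induction, all iterates of this function on an index of $Y_0$ are defined. The resulting sequence of sets is $\Delta^1_1(X)$. ∎

**Lemma 7.2.** *Let $H\in\mathrm{HYP}(X)$ and $a\in V(H)$. There is a piece $(D,B)\in\mathrm{HYP}(X)$ with $a\in D$ such that one of the following holds, with safety taken in $\mathrm{HYP}(X)$.*

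1. *The piece is safe.*
2. *The piece is $\{a\}$-safe and $H[D]$ has a perfect matching, not necessarily in $\mathrm{HYP}(X)$.*

*Proof.* Assume that no piece satisfies (1). By Lemma 3.4, $a$ is deletable.

Let $(E,B)\in\mathrm{HYP}(X)$ be a full wave of $H-a$. Then $(E+a,B)$ is $\{a\}$-safe. Suppose that a finite $B$-augmenting path $P$ runs from $a$ to $y$. If $y$ were deletable in $H-a-E$, then $(E+a+y,B\triangle P)$ would be safe by Lemma 3.2. So Lemma 3.4 gives a full wave of $H-a-E$ in $\mathrm{HYP}(X)$ containing $y$. Its sum with $(E,B)$ is a full wave of $H-a$, by Lemma 3.2(1).

By Lemma 7.1, $\mathrm{HYP}(X)$ contains an increasing sequence $(E_n,B_n)$ of full waves of $H-a$ with the following property. Whenever some finite $B_n$-augmenting path starts at $a$, the least vertex at which such a path ends belongs to $E_{n+1}$. The union $(E,B)$ lies in $\mathrm{HYP}(X)$, and it is a full wave of $H-a$ by Lemma 3.2(1).

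No finite $B$-augmenting path starts at $a$. Such a path, ending at $y$, would be $B_n$-augmenting for all large $n$, and each of these stages would add a new vertex $\le y$.

On the other hand, some $B$-augmenting path $P$ starts at $a$, since otherwise Lemma 3.3 would give a wave satisfying (1). So $P$ is a ray, and it lies inside $E+a$. Then $B\triangle P$ is a perfect matching of $H[E+a]$, and $(E+a,B)$ satisfies (2). ∎

*Proof of Theorem 3.* The lower bounds are in [6]. We prove the upper bounds.

**MM in $\Pi^1_1$-CA₀.** Given $G$, apply Lemma 7.2 repeatedly with $X=G$, each time to the remaining graph and its least vertex $a_n$. The conditions on indices of pieces are arithmetical in $\Pi^1_1(G)$ predicates. So $\Pi^1_1$ comprehension lets us choose least indices and argue by induction.

We obtain pieces $(D_n,B_n)$ whose vertex sets partition $V(G)$. In alternative (1), put $B_n^*=B_n$. Otherwise let $B_n^*$ be a perfect matching of $G[D_n]$, using $\Sigma^1_1$ choice. Let $I=\bigcup_nB_n^*$.

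Suppose that $s\in D_n$ starts an $I$-augmenting path. By (A3), it starts an augmenting path for $B_0^*\cup\dots\cup B_n^*$. Augmenting gives a matching that covers $V(B_0\cup\dots\cup B_n)+s$. By (A1), $s$ starts an augmenting path for $B_0\cup\dots\cup B_n$.

But the sum of the first $n+1$ pieces is $F$-safe, where $F$ consists of those $a_i$, $i\le n$, for which alternative (1) failed. All these vertices are covered by $I$, so $s\notin F$. This contradicts safety. Hence $I$ has no augmenting path, and by (A1) no matching covers a proper superset of $V(I)$.

**PM in $\mathrm{ATR}_0+\Sigma^1_1\text{-DC}_0$.** Call $H$ *good* if, for every matching $I\in\mathrm{HYP}(H)$, every exposed vertex starts an $I$-augmenting path. This property is $\Sigma^1_1$, and it follows from the hypothesis of PM.

Let $H$ be good and $a\in V(H)$. Take $(D,B)$ from Lemma 7.2 with $X=H$. In alternative (1), goodness and safety imply that $B$ covers $D$. So in both alternatives $H[D]$ has a perfect matching.

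Moreover, $H-D$ is good. Indeed, let $I\in\mathrm{HYP}(H-D)\subseteq\mathrm{HYP}(H)$ be a matching of $H-D$, and let $s\notin D$ be exposed. Goodness of $H$ gives a $(B\cup I)$-augmenting path from $s$. Since $s\ne a$, safety gives an $I$-augmenting path from $s$ in $H-D$.

Thus every nonempty good graph has a matching that covers its least vertex and whose vertices can be deleted leaving a good graph. Iterate this by $\Sigma^1_1$ dependent choice, carrying along witnesses to goodness. The union of the matchings obtained is a perfect matching. ∎

We do not determine whether the base theory $\Pi^1_1$-TI₀ for PM can be weakened to RCA₀. Theorem 1 and the result on MM need no additional induction.
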